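\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathfrak h}
\newcommand{\PP}{\mathfrak P}
\newcommand{\DD}{\mathfrak D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rD}{\mathrm D}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dyad}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
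\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Entropic gradient structures for Lindblad equations\\
without ergodicity and in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A quantum system in contact with a large environment is commonly described by a Lindblad equation
\[
\dot\rho=\cL\rho
\]
for its density matrix, where $\cL$ generates a semigroup $(\cP_t)_{t\ge0}$ of completely positive, trace-preserving maps over a Hilbert space $\HH$. If $\sigma$ is a faithful equilibrium, for instance a Gibbs state, then the relative entropy
\[
\cF(\rho)=\Tr\big(\rho(\log\rho-\log\sigma)\big)
\]
decreases along solutions \cite{Spo78}. The aim of this work is to decide when $\cF$ also drives the evolution, in the sense that
\begin{equation}\label{eq:GS}
\cL\rho=-\K(\rho)\,\rD\cF(\rho)\quad\text{with an Onsager operator }\K(\rho)=\K(\rho)^*\ge0 .
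\end{equation}

For $\dim\HH<\infty$, Mittnenzweig and Mielke \cite{MiM17} and Carlen and Maas \cite{CaM17} obtained \eqref{eq:GS} under Alicki's detailed balance condition (DBC) \cite{Ali76}, also called GNS symmetry. For ergodic $\cL$ in finite dimensions, the strictly weaker symmetry in the Bogoliubov--Kubo--Mori (BKM) scalar product is necessary \cite{CaM20}, and Brooks and Maas \cite{BrM24} proved that it is sufficient. They glue a power series at the unique equilibrium to local solutions elsewhere, which gives a smooth metric in the interior of the state space. In infinite dimensions, Wirth \cite{Wir18} obtained metric gradient flows for semigroups that are symmetric with respect to a trace and satisfy a gradient estimate.

Here we characterize \eqref{eq:GS} with no assumption on the generator. Let $\HH$ be any separable Hilbert space and $\sigma$ any faithful equilibrium. The generator may be unbounded, and it need not be ergodic or have a spectral gap. Theorem \ref{th:main} shows that \emph{a continuous Onsager operator with \eqref{eq:GS} exists if and only if $\cL$ is BKM symmetric}. It has the explicit form
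\[
\K(\rho)=a^{-1}J^*(-\cL\cC_\sigma)J+b\,\ell\otimes\ell ,
\]
where $\cC_\sigma$ is the Kubo--Mori operator and $J$ is a rank-one perturbation of the identity. Positivity rests on a comparison between the entropy production and the BKM Dirichlet form. This follows from Frenkel's integral formula \cite{Fre23,Jen24}, as Gao and Guo \cite{GaG26} observed in finite dimensions. The non-ergodic case cannot be reduced to \cite{BrM24} by fixing the conserved quantities, see Section \ref{se:Exa}.

For $\dim\HH<\infty$ we show in Theorem \ref{th:analytic} that $\K$ can be chosen real analytic in the interior of the state space and continuous up to its boundary. This regularity, which the operator in \cite{MiM17} has under the DBC, is thus available whenever a continuous gradient structure exists at all.

The operator in \cite{MiM17,CaM17} is moreover concave in $\rho$, which makes the associated transport problem convex. In Theorem \ref{th:concave} we construct a concave $\K$ under the DBC in every dimension, again for unbounded generators. We also prove a converse: \emph{the DBC holds if and only if the system together with an idle qubit has a concave Onsager operator}. It follows that concavity cannot be achieved for all BKM-symmetric generators. Section \ref{se:Exa} gives an ergodic counterexample on $\mathbb C^4$.

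For $\dim\HH=\infty$ we establish \eqref{eq:GS} at the states in the domain of $\cL$ that are bounded above and below by multiples of $\sigma$. They form a dense invariant set on which $\rD\cF(\rho)$ is a bounded operator. We do not treat metric formulations of the flow for arbitrary initial data.

\section{Dissipative quantum mechanics}

\subsection{Spaces and notation}

Let $\sigma=\sum_j\sigma_j\dyad{e_j}{e_j}$ be a density matrix, with an orthonormal basis $(e_j)$ of $\HH$ and all $\sigma_j>0$. The logarithmic mean and the Kubo--Mori operator are
\[
\Lambda(a,b)=\int_0^1a^sb^{1-s}\dd s\in\Big[\sqrt{ab},\frac{a+b}2\Big],\qquad
\cC_\rho A=\int_0^1\rho^sA\rho^{1-s}\dd s .
\]
Let $X$ and $X^*$ be the real Hilbert spaces of Hermitian matrices, in the basis $(e_j)$, with the norms
\[
|x|^2=\sum_{j,k}\frac{|x_{jk}|^2}{\Lambda(\sigma_j,\sigma_k)}\quad\text{and}\quad
|\zeta|_*^2=\sum_{j,k}\Lambda(\sigma_j,\sigma_k)|\zeta_{jk}|^2 .
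\]
They are dual under $\ip\zeta x=\sum\zeta_{jk}x_{kj}$, and $\cC_\sigma:X^*\to X$ is the Riesz map. Bounded Hermitian operators lie in $X^*$, since $|\zeta|_*^2\le\Tr(\sigma\zeta^2)$. By duality $X$ embeds into the trace class, and $\ip\zeta x=\Tr(\zeta x)$ for bounded $\zeta$.

We call $x$ \emph{order bounded} if $\|x\|_\sigma:=\inf\{c\ge0:-c\sigma\le x\le c\sigma\}$ is finite. Then $x=\sigma^{1/2}A\sigma^{1/2}$ with $\|A\|=\|x\|_\sigma$, and $|x|^2\le\Tr(\sigma A^2)\le\|x\|_\sigma^2$. Finite matrices are order bounded and dense in $X$.

Let $\PP$ be the set of density matrices with
\begin{equation}\label{eq:mM}
m\sigma\le\rho\le M\sigma\quad\text{for some }0<m\le1\le M<\infty .
\end{equation}
The best constants $m(\rho)$ and $M(\rho)$ are continuous with respect to $\|\cdot\|_\sigma$. By operator monotonicity, $\log(\rho+\eps)-\log(\sigma+\eps)$ lies between $\log m$ and $\log M$. Letting $\eps\downarrow0$ in the quadratic forms gives
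\[
\log\rho=\log\sigma+\xi_\rho\quad\text{as self-adjoint operators},
\]
where $\xi_\rho$ is bounded and is the weak$^*$ limit of these differences. Thus $\cF(\rho)=\ip{\xi_\rho}\rho$.

\subsection{Two conditions of detailed balance}

Throughout, $(\cP_t)$ is a strongly continuous semigroup of completely positive, trace-preserving maps on the trace class with $\cP_t\sigma=\sigma$. For $\Phi=\cP_t$ put $\Phi_{ij,kl}=\langle e_i|\Phi(\dyad{e_j}{e_l})|e_k\rangle$. The DBC asks that $\Phi(A\sigma)=\Phi^*(A)\sigma$ for all bounded $A$ and all $t$. By weak$^*$ continuity it suffices to test with matrix units. The two conditions of interest are therefore
\begin{align}
\text{(DBC)}&\qquad\sigma_l\,\Phi_{ij,kl}=\sigma_k\,\Phi_{lk,ji},\label{eq:DBC}\\
\text{(BKM)}&\qquad\Lambda(\sigma_j,\sigma_l)\,\Phi_{ij,kl}=\Lambda(\sigma_i,\sigma_k)\,\Phi_{lk,ji},\label{eq:BKM}
\end{align}
for all indices and all $t$. The second says that $\cP_t$ is symmetric in the scalar product of $X$.

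Conjugating \eqref{eq:DBC} and renaming the indices gives $\sigma_j\Phi_{ij,kl}=\sigma_i\Phi_{lk,ji}$. Hence the DBC implies
\begin{equation}\label{eq:Bohr}
\Phi_{ij,kl}=0\quad\text{unless }\ \sigma_i/\sigma_j=\sigma_k/\sigma_l .
\end{equation}
As $\Lambda$ is homogeneous, it also implies \eqref{eq:BKM}.

\subsection{The relative entropy and its production}

The following comparison is standard in finite dimensions, cf.\ \cite{GaR22}.

\begin{lemma}\label{le:G}
If $\rho,\rho'\in\PP$ both satisfy \eqref{eq:mM}, then there is a symmetric operator $G:X\to X^*$ with
\[
\xi_\rho-\xi_{\rho'}=G(\rho-\rho')\quad\text{and}\quad M^{-1}\cC_\sigma^{-1}\le G\le m^{-1}\cC_\sigma^{-1}.
\]
Moreover, $0\le\cF(\rho')-\cF(\rho)-\ip{\xi_\rho}{\rho'-\rho}\le|\rho'-\rho|^2/m$.
\end{lemma}
\begin{proof}
For $x,y\in X$ and $\tau\in\PP$ let
\[
g_\tau(x,y)=\int_0^\infty\Tr\big(x(\tau+r)^{-1}y(\tau+r)^{-1}\big)\dd r .
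\]
The same formula with $\tau=c\sigma$ gives $|x|^2/c$ for $x=y$. Since $\Tr(xAxA)$ is increasing in $A\ge0$, we have $|x|^2/M\le g_\tau(x,x)\le|x|^2/m$ whenever $\tau$ satisfies \eqref{eq:mM}.

Let $G$ be the operator of the form $\int_0^1g_{\tau_s}\dd s$ with $\tau_s=\rho'+s(\rho-\rho')$. The identity for $\xi_\rho-\xi_{\rho'}$ follows by integrating
\[
(\rho'+r)^{-1}-(\rho+r)^{-1}=\int_0^1(\tau_s+r)^{-1}(\rho-\rho')(\tau_s+r)^{-1}\dd s
\]
over $r>\eps$, pairing with $y\in X$, and letting $\eps\downarrow0$.

The middle term of the last assertion is the relative entropy of $\rho'$ with respect to $\rho$, so it is nonnegative. Adding the same term with $\rho$ and $\rho'$ exchanged gives $\ip{G(\rho-\rho')}{\rho-\rho'}$.
\end{proof}

In particular $\rD\cF(\rho)=\xi_\rho$. We now use Frenkel's formula \cite{Fre23} in the version of \cite[Cor.\,1]{Jen24}, which is valid in all dimensions. It states that for every density matrix with \eqref{eq:mM},
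\begin{equation}\label{eq:Frenkel}
\cF(\rho)=\int_m^M\nu_\rho(\gamma)\frac{\dd\gamma}\gamma,\quad\text{where }
\nu_\rho(\gamma)=\Tr(\rho-\gamma\sigma)_--(\gamma-1)_+ .
\end{equation}
For $\dim\HH<\infty$, the lower bound on the entropy difference in the next result is proved in \cite[Sec.\,3.1]{GaG26}.

\begin{proposition}[Decay of the entropy and of the BKM norm]\label{pr:compare}
Let $\rho\in\PP$ satisfy \eqref{eq:mM} and put $\delta=\rho-\sigma$. Then
\begin{equation}\label{eq:deficit}
0\le\frac{|\delta|^2-|\cP_t\delta|^2}{2M}\le\cF(\rho)-\cF(\cP_t\rho)\le\frac{|\delta|^2-|\cP_t\delta|^2}{2m}.
\end{equation}
Moreover, $(\cP_t)$ restricts to a strongly continuous contraction semigroup on $X$.
\end{proposition}
\begin{proof}
For $0<\eps\le1$ we have $\nu_{\sigma+\eps\delta}(1+\eps(\gamma-1))=\eps\nu_\rho(\gamma)$. So \eqref{eq:Frenkel} gives
\[
\cF(\sigma+\eps\delta)=\eps^2\int_m^M\frac{\nu_\rho(\gamma)}{1+\eps(\gamma-1)}\dd\gamma .
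\]
By Lemma \ref{le:G}, the $\eps$-derivative of the left-hand side is $\eps|\delta|^2+O(\eps^2)$. Hence $\frac12|\delta|^2=\int_m^M\nu_\rho\dd\gamma$.

The state $\cP_t\rho$ also satisfies \eqref{eq:mM}. Furthermore $\nu_{\cP_t\rho}\le\nu_\rho$, because a positive trace-preserving map does not increase the trace of the negative part. Integrating $\nu_\rho-\nu_{\cP_t\rho}\ge0$ against $\dd\gamma$ and against $\dd\gamma/\gamma$ gives \eqref{eq:deficit}.

Every traceless order-bounded $x$ is a multiple of such a $\delta$, and it is orthogonal to $\sigma$ in $X$. By density $\cP_t$ is a contraction on $X$. The matrix entries of $\cP_tx$ are continuous in $t$, so the semigroup is weakly, and hence strongly, continuous.
\end{proof}

From now on $\cL$ denotes the generator of $(\cP_t)$ in $X$. Thus \eqref{eq:BKM} means that $\cL$ is self-adjoint in $X$. We call $\cL$ \emph{ergodic} if $\ker\cL=\R\sigma$. Our state space is the convex set
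\[
\DD=\PP\cap\dom\cL\quad\text{with the metric }\ \|\rho-\rho'\|_\sigma+|\cL\rho-\cL\rho'| .
\]
It is invariant under $\cP_t$. It contains $\lambda(\lambda-\cL)^{-1}\PP$ for all $\lambda>0$, so it is trace-norm dense among all density matrices. Under \eqref{eq:BKM} we even have $\cP_t\PP\subset\DD$ for $t>0$. For $\dim\HH<\infty$ it is the set of all faithful density matrices with the usual topology.

For $\rho\in\DD$ we differentiate \eqref{eq:deficit} at $t=0$, using Lemma \ref{le:G}. This gives
\begin{equation}\label{eq:Iq}
0\le\frac qM\le I\le\frac qm,\quad\text{where }\ I(\rho)=-\ip{\xi_\rho}{\cL\rho}\ \text{ and }\ q(\rho)=-\ip{\cC_\sigma^{-1}\delta}{\cL\rho}.
\end{equation}

\section{An entropic gradient structure under BKM symmetry}

\subsection{Onsager operators}

An \emph{Onsager operator} is a family $(\K(\rho))_{\rho\in\DD}$ of nonnegative, possibly unbounded operators from $X^*$ to $X$ that are self-adjoint for the dual pairing and satisfy $\K(\rho)\one=0$. It is a \emph{gradient structure} for $\cL$ if
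\[
\xi_\rho\in\dom\K(\rho)\quad\text{and}\quad\cL\rho=-\K(\rho)\xi_\rho\qquad\text{for all }\rho\in\DD .
\]
Continuity of $\K$ means norm continuity of the resolvents
\[
R(\rho)=(\cC_\sigma+\K(\rho))^{-1}:X\to X^* .
\]
In finite dimensions this is ordinary continuity.

Assume \eqref{eq:BKM}. Then $\K_\sigma:=-\cL\cC_\sigma$ is self-adjoint and nonnegative, and $\K_\sigma\one=0$. For $\rho\in\DD\setminus\{\sigma\}$ let $\xi=\xi_\rho$, $\delta=\rho-\sigma$, $m=m(\rho)$, $M=M(\rho)$, and
\[
f=\cC_\sigma^{-1}\delta,\qquad\ell=\frac\delta{\ip\xi\delta},\qquad
a=\frac{I+|\delta|^2/M}{q+|\delta|^2},\qquad b=I-aq .
\]
We have $\K_\sigma f=-\cL\rho$, whereas \eqref{eq:GS} requires this relation with $\xi$ in place of $f$. We correct the discrepancy by setting
\begin{equation}\label{eq:K}
J\zeta=\zeta+\ip\zeta\ell\,(af-\xi),\qquad
\K(\rho)=a^{-1}J^*\K_\sigma J+b\,\ell\otimes\ell,\qquad\K(\sigma)=\K_\sigma .
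\end{equation}
The first term has the shape of the factored secant updates used in quasi-Newton methods. The choice of $a$ keeps $\K$ continuous at the equilibria different from $\sigma$, where $I/q$ need not have a limit.

\begin{proposition}[Explicit Onsager operator]\label{pr:K}
Under \eqref{eq:BKM}, formula \eqref{eq:K} defines a continuous gradient structure for $\cL$. If $\cL$ is ergodic, then $\ker\K(\rho)=\R\one$ for all $\rho\in\DD$.
\end{proposition}
\begin{proof}
Put $d=1/m-1/M$. From \eqref{eq:Iq} we obtain
\[
\frac1M\le a\le\frac1m\quad\text{and}\quad b=\frac{|\delta|^2(I-q/M)}{q+|\delta|^2}\in\big[0,d|\delta|^2\big].
\]
Lemma \ref{le:G} with $\rho'=\sigma$ gives $\ip\xi\delta\ge|\delta|^2/M$ and $|af-\xi|_*\le d|\delta|$. Hence
\begin{equation}\label{eq:small}
\|J-\id\|\le Md\quad\text{and}\quad\|b\,\ell\otimes\ell\|\le M^2d .
\end{equation}
As $\ip\xi\ell=1$, we have $1+\ip{af-\xi}\ell=a|\delta|^2/\ip\xi\delta>0$, so $J$ is invertible. Therefore $\K(\rho)$ is self-adjoint and nonnegative on the domain $J^{-1}\dom\K_\sigma$. Since $\ip\one\ell=0$, we have $J\one=\one$ and $\K(\rho)\one=0$. The kernel of $\K(\rho)$ lies in $J^{-1}\ker\K_\sigma$, which equals $\R\one$ in the ergodic case.

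Next, $J\xi=af\in\dom\K_\sigma$, and
\[
J^*\cL\rho=\cL\rho+\ip{af-\xi}{\cL\rho}\,\ell=\cL\rho+b\ell .
\]
Consequently $\K(\rho)\xi=-J^*\cL\rho+b\ell=-\cL\rho$.

On $\DD\setminus\{\sigma\}$ the quantities $a$, $J$ and $b\,\ell\otimes\ell$ are continuous by Lemma \ref{le:G}. As $\rho\to\sigma$ we have $m,M\to1$, so by \eqref{eq:small} they tend to $1$, $\id$ and $0$. Finally,
\[
R(\rho)=aJ^{-1}(\K_\sigma+N)^{-1}(J^*)^{-1}\quad\text{with }N=a(J^*)^{-1}(\cC_\sigma+b\,\ell\otimes\ell)J^{-1}.
\]
The operator $N$ is bounded, symmetric, coercive and norm continuous in $\rho$. By the resolvent identity $R$ is continuous on $\DD$.
\end{proof}

\subsection{The characterization}

\begin{theorem}[Gradient structure if and only if BKM]\label{th:main}
Let $\HH$ be separable and let $(\cP_t)$ have the faithful equilibrium $\sigma$. The following are equivalent.
\begin{itemize}
\item[(a)] The BKM condition \eqref{eq:BKM} holds.
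\item[(b)] $\cL$ has a gradient structure that is continuous on $\DD$.
\item[(c)] $\cL$ has a gradient structure that is continuous at $\sigma$.
\end{itemize}
Every gradient structure as in (c) satisfies $\K(\sigma)=-\cL\cC_\sigma$.
\end{theorem}
\begin{proof}
Proposition \ref{pr:K} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. For (c)$\Rightarrow$(a) we linearize at $\sigma$, as in \cite{CaM20}.

Let $x\in\dom\cL$ be order bounded and traceless. Then $\rho_\eps=\sigma+\eps x$ lies in $\DD$ for small $\eps$ and tends to $\sigma$. The gradient structure gives
\[
\xi_{\rho_\eps}=R(\rho_\eps)\big(\cC_\sigma\xi_{\rho_\eps}-\eps\cL x\big).
\]
By Lemma \ref{le:G}, $\xi_{\rho_\eps}/\eps\to\cC_\sigma^{-1}x$ in $X^*$. Hence $x=\cC_\sigma R(\sigma)(x-\cL x)$. This identity also holds for $x=\sigma$, because $\K(\sigma)\one=0$.

If $y$ is order bounded, then so is $x=(1-\cL)^{-1}y=\int_0^\infty\ee^{-t}\cP_ty\dd t$. By density we conclude that $(1-\cL)^{-1}=\cC_\sigma R(\sigma)$. The right-hand side is self-adjoint in $X$, so $\cL$ is self-adjoint, and $\K(\sigma)=-\cL\cC_\sigma$.
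\end{proof}

\section{Analytic Onsager operators in finite dimensions}

In this section $\dim\HH<\infty$, $\cL\ne0$, and \eqref{eq:BKM} holds. Adjoints and orthogonality refer to the Hilbert--Schmidt product, whose norm is $\|\cdot\|_2$. Constants $c,C>0$ depend only on $\cL$ and $\sigma$.

\subsection{Equilibria and entropy production}

We use the known structure of Lindblad operators with a faithful equilibrium \cite{Fri78,BaN12}. The conserved quantities form a $*$-algebra $\cN=\ker\cL^*$, and $\cL(AxB)=A(\cL x)B$ for $A,B\in\cN$. Moreover, there are a decomposition $\HH=\bigoplus_k\HH_k\otimes\mathfrak k_k$ and faithful density matrices $\tau_k$ on $\mathfrak k_k$ with
\[
\cN=\bigoplus\nolimits_kL(\HH_k)\otimes\one\quad\text{and}\quad\ker\cL=\bigoplus\nolimits_kL(\HH_k)\otimes\tau_k .
\]

The matrix $w=\bigoplus_k(\dim\mathfrak k_k)\,\one\otimes\tau_k$ is positive definite and commutes with $\cN$. Let $\Pi$ be the orthogonal projection onto $\cN$. Then $Ex=(\Pi x)w$ is the projection onto $\ker\cL$ along $\ran\cL=\cN^\perp$, and it maps $\DD$ into itself. Every equilibrium $\rho\in\DD$ satisfies $\log\rho-\log w\in\cN$, and hence $\xi_\rho\in\cN$. We write $X_0$ for the Hermitian part of $\ran\cL$. Note that $\cL$ is injective on $X_0$.

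We extend $\xi_\rho$ and $I(\rho)$ by the same formulas to all positive definite $\rho$. Then $I$ is homogeneous of degree one. It is also convex \cite{Spo78}. Indeed, for a convex combination $\rho=\sum p_i\rho_i$ in $\DD$, the quantity $\sum p_i\cF(\rho_i)-\cF(\rho)$ is an average of relative entropies, so it decreases under $\cP_t$.

On $\DD$, self-adjointness of $\cL$ gives $|\cL\rho|^2\le Cq(\rho)$, and $M(\rho)\le\|\sigma^{-1}\|$. So \eqref{eq:Iq} and homogeneity yield
\begin{equation}\label{eq:speed}
\|\cL\rho\|_2^2\le C\,\Tr(\rho)\,I(\rho)\quad\text{for all }\rho>0 .
\end{equation}
Near the boundary we need a sharper estimate. Let $g(r)=(1-\log r)^{-1/3}$ for $r\in(0,1]$ and $g(0)=0$.

\begin{lemma}\label{le:boundary}
For all $\rho\in\DD$ and all Hermitian $\zeta$ we have
\[
\ip\zeta{\cL\rho}^2\le C\,I(\rho)\Tr\big(g(\rho)\zeta^2\big).
\]
\end{lemma}
\begin{proof}
\emph{Step 1.} Let $p\in\cN$ be a projection, $p'=\one-p$ and $u=p-p'$. In the definition of $I$ we may replace $\log\sigma$ by $\log w$, so $I(u\rho u)=I(\rho)$. For $\rho^{(s)}=p\rho p+sp'\rho p'$, convexity gives $I(\rho^{(1)})\le I(\rho)$.

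Since $\Tr(p'\cL\rho)=0$, the function $s\mapsto I(\rho^{(s)})$ is affine. It is nonnegative on $(0,\infty)$, hence nondecreasing. Applying \eqref{eq:speed} to $\rho^{(s)}$ and letting $s\downarrow0$ we get
\[
\|p(\cL\rho)p\|_2^2\le C\Tr(p\rho)\,I(\rho).
\]

\emph{Step 2.} Let $\mu=\Pi\rho$, with eigenvalues $\mu_j$. We apply Step 1 to the spectral projection $p$ of $\mu$ for $[0,\max\{\mu_j,\mu_k\}]$ and use $\Tr(p\rho)=\Tr(p\mu)$. In an eigenbasis of $\mu$ this gives $|(\cL\rho)_{jk}|^2\le CI(\mu_j+\mu_k)$. Hence $\ip\zeta{\cL\rho}^2\le CI\Tr(\mu\zeta^2)$ for all Hermitian $\zeta$.

Now $\mu\le CE\rho$ and $\|\rho-E\rho\|_2\le C\|\cL\rho\|_2\le C\sqrt I$, so $\mu\le C(\rho+\sqrt I\,\one)$. From here on we work in an eigenbasis of $\rho$, with eigenvalues $r_j$. Testing with the Hermitian parts of multiples of matrix units we find
\begin{equation}\label{eq:first}
|(\cL\rho)_{jk}|^2\le CI\,\big(r_j+r_k+\sqrt I\big).
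\end{equation}

\emph{Step 3.} Write $\cL\rho=\Psi\rho+A\rho+\rho A^*$ with $\Psi$ completely positive, and let $a_j=(\Psi\rho)_{jj}\in[0,C]$. Then $I\ge\sum_ja_j|\log r_j|-C$, so $a_j\le C(1+I)g(r_j)^3$. Put $\gamma=\max\{g(r_j),g(r_k)\}\le1$. Using $|(\Psi\rho)_{jk}|^2\le a_ja_k$ and $r\le g(r)^3$ we obtain
\begin{equation}\label{eq:second}
|(\cL\rho)_{jk}|^2\le C(1+I)\gamma^3 .
\end{equation}
We use \eqref{eq:first} if $I\le\gamma^2$, and \eqref{eq:second} otherwise. In both cases $|(\cL\rho)_{jk}|^2\le CI\gamma$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

\subsection{Construction of the Onsager operator}

The scalars in \eqref{eq:K} need not be smooth, so we use a second factorization. For $\rho\in\DD$ let $y=\rho-E\rho\in X_0$ and $\rho_s=E\rho+sy$. The operator
\[
\Omega(\tau)=\cC_\tau^{-1}\cL-\cL^*\cC_\tau^{-1}
\]
is skew-symmetric, and \eqref{eq:BKM} says that $\Omega(\sigma)=0$. With $\Pi^\perp=\id-\Pi$ we define a symmetric and a skew-symmetric operator on $X_0$ by
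\[
S(\rho)=\Pi^\perp\!\int_0^1(1-s)\,\rD^2I(\rho_s)\dd s,\qquad
B(\rho)=\Pi^\perp\!\int_0^1s\,\Omega(\rho_s)\dd s .
\]
For Hermitian $\zeta$ let $e(\zeta)=\exp(\log\sigma+\zeta)/\Tr\exp(\log\sigma+\zeta)$, and set
\[
B_\rho[\zeta]=\int_0^1\rD(B\circ e)(s\xi_\rho)[\zeta]\dd s,\qquad
T(\rho)\zeta=-\Pi^\perp\cL^*\zeta-B_\rho[\zeta]\,y\in X_0 .
\]

\begin{proposition}[Analytic structure in the interior]\label{pr:K1}
The operator $S(\rho)$ is positive definite, and $\K_1=T^*S^{-1}T$ is a real-analytic gradient structure for $\cL$. If $\rho\in\DD$ is an equilibrium, then
\begin{equation}\label{eq:K1eq}
\ip\zeta{\K_1(\rho)\zeta}=\sup_{0\ne x\in X_0}\ \lim_{\eps\to0}\frac{\ip\zeta{\cL(\rho+\eps x)}^2}{I(\rho+\eps x)} .
\end{equation}
\end{proposition}
\begin{proof}
We have $\rD I(\tau)=-\cL^*\xi_\tau-\cC_\tau^{-1}\cL\tau$. So $I$, $\rD I$ and $\cL^*\xi$ vanish at the equilibrium $\rho_0=E\rho$. By \eqref{eq:speed}, $\rD^2I(\rho_0)[x,x]\ge c\|\cL x\|_2^2>0$ for $0\ne x\in X_0$. Since $\rD^2I\ge0$ everywhere, $S(\rho)$ is positive definite. All ingredients of $\K_1$ are real analytic on $\DD$.

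Using $\cL\rho_s=s\cL y$ we compute
\[
\frac{\mathrm d}{\mathrm ds}\big(-s\cL^*\xi_{\rho_s}\big)=\rD I(\rho_s)+s\,\Omega(\rho_s)y .
\]
We integrate over $[0,1]$, using $\int_0^1\rD I(\rho_s)\dd s=\int_0^1(1-s)\rD^2I(\rho_s)y\dd s$. This yields
\[
-\Pi^\perp\cL^*\xi_\rho=S(\rho)y+B(\rho)y .
\]

As $B(\sigma)=0$, we have $B_\rho[\xi_\rho]=B(\rho)$, and therefore $T\xi_\rho=Sy$. Each $B_\rho[\zeta]$ is skew-symmetric, so $T^*y=-\cL y=-\cL\rho$. Hence $\K_1\xi_\rho=T^*y=-\cL\rho$. Also $T\one=0$, because $e(\zeta+s\one)=e(\zeta)$.

At an equilibrium we have $y=0$ and $I(\rho+\eps x)=\eps^2\ip x{Sx}+O(\eps^3)$ for $x\in X_0$. Thus both sides of \eqref{eq:K1eq} equal $\sup_x\ip\zeta{\cL x}^2/\ip x{Sx}$.
\end{proof}

\begin{theorem}[Regularity up to the boundary]\label{th:analytic}
Let $\dim\HH<\infty$ and assume \eqref{eq:BKM}. Then $\cL$ has a gradient structure $\K$ that is real analytic on the faithful density matrices and extends continuously to all density matrices. Moreover, $\ker\K(\rho)=\R\one$ at every faithful $\rho$ with $\cL\rho\ne0$.
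\end{theorem}
\begin{proof}
For $\cL=0$ take $\K=0$. Otherwise define a symmetric operator $Z(\rho)$ by
\[
\ip\zeta{Z(\rho)\zeta}=\kappa\Tr\big(g(\rho)(\zeta-\Tr(\rho\zeta)\one)^2\big).
\]
It is continuous on all density matrices. On $\DD$ it is analytic and has kernel $\R\one$. Since $\Tr\cL\rho=0$, Lemma \ref{le:boundary} allows us to fix $\kappa$ such that
\[
\cL\rho\otimes\cL\rho\le\tfrac14I(\rho)Z(\rho)\quad\text{on }\DD .
\]

\emph{Step 1: a gradient structure below $Z$.} Let $U\subset\DD$ be the open set on which $Z/2-\K_1$ is positive definite on traceless matrices. By \eqref{eq:K1eq} it contains all faithful equilibria. By \eqref{eq:speed}, $I$ is therefore positive on each of the compact sets $\{\rho\in\DD\setminus U:\Tr\rho^{-1}\le n+1\}$, $n\ge1$. So there are $\phi_n>0$ with $\K_1/(1+\phi_nI)\le Z/2$ on these sets.

Choose an entire function $\phi$ with nonnegative Taylor coefficients and $\phi(n)\ge\phi_n$ for all $n$. With $\varphi=\phi(\Tr\rho^{-1})$ put
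\[
\K_2=\frac{\K_1+\varphi\,\cL\rho\otimes\cL\rho}{1+\varphi I}.
\]
This is an analytic gradient structure, and $0\le\K_2\le\frac34Z$ on $\DD$.

\emph{Step 2: matching $Z$ at the boundary.} Let $Y=Z-\K_2$, so that $Z/4\le Y\le Z$. With $\xi=\xi_\rho$ and $z=\ip\xi{Y\xi}$ we set
\[
\K=\K_2+\frac{zY-Y\xi\otimes Y\xi}{1+z}=Z-\frac{Y+Y\xi\otimes Y\xi}{1+z}.
\]
The operator $zY-Y\xi\otimes Y\xi$ is nonnegative and annihilates $\one$ and $\xi$. Thus $\K$ is an analytic gradient structure. If $\cL\rho\ne0$, the kernel of this operator is exactly $\mathrm{span}\{\one,\xi\}$, while $\ip\xi{\K_2\xi}=I>0$. Hence $\ker\K(\rho)=\R\one$.

Let $\lambda=1-\log r_{\min}$, where $r_{\min}$ is the smallest eigenvalue of $\rho$. We have $\xi-\Tr(\rho\xi)\one=\log\rho+O(1)$ uniformly on $\DD$. For large $\lambda$ this gives
\[
z\ge\tfrac14\ip\xi{Z\xi}\ge c\lambda^{5/3}\quad\text{and}\quad\|Y\xi\|_2=\|Z\xi+\cL\rho\|_2\le C\lambda^{2/3}.
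\]
So $\|\K-Z\|\le C\lambda^{-1/3}$, and $\K$ extends continuously to the boundary by $Z$.
\end{proof}

If $\cL$ is ergodic, then $\K(\sigma)=-\cL\cC_\sigma$ has kernel $\R\one$ as well, and $\K^{-1}$ is a real-analytic Riemannian metric on the faithful states.

For $\sigma=\ee^{-\beta H}/\Tr\ee^{-\beta H}$ with $\beta>0$, the Poisson operator $\mathbb J(\rho)\zeta=\frac{\mathrm i}\beta[\rho,\zeta]$ satisfies $\mathbb J\,\rD\cF=\mathrm i[\rho,H]$. Hence $\dot\rho=\mathrm i[\rho,H]+\cL\rho$ is a damped Hamiltonian system $\dot\rho=(\mathbb J-\K)\rD\cF$ in the sense of \cite{MiM17}, with continuous $\K$, exactly when $\cL$ is BKM symmetric.

\section{Concave Onsager operators and detailed balance}

We return to a separable $\HH$. Let $k_\rho:X^*\to[0,\infty]$ be the closed quadratic form of $\K(\rho)$. We call $\K$ \emph{concave} if $\rho\mapsto k_\rho(\zeta)$ is concave on $\DD$ for each $\zeta$. By Legendre duality this is equivalent to the joint convexity of the dissipation potential
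\[
(\rho,v)\mapsto\sup\nolimits_\zeta\big(\ip\zeta v-\tfrac12k_\rho(\zeta)\big),
\]
which is the integrand in formulas of Benamou--Brenier type.

\begin{lemma}\label{le:concave}
If $\K$ is concave and $\rho,\rho'\in\DD$ satisfy $\rho'\ge c\rho$ with $c>0$, then $k_{\rho'}\ge ck_\rho$. In particular, $\K$ is continuous, and $\ker\K(\rho)$ does not depend on $\rho$.
\end{lemma}
\begin{proof}
For $0<c'<c$ we can write $\rho'=c'\rho+(1-c')\rho''$ with $\rho''\in\DD$, so $k_{\rho'}\ge c'k_\rho$. Any two states in $\DD$ are comparable in this way, which gives the claim on the kernels. As $\rho'\to\rho$ we get $c\,k_\rho\le k_{\rho'}\le c^{-1}k_\rho$ with $c\uparrow1$. Then $cR(\rho)\le R(\rho')\le c^{-1}R(\rho)$.
\end{proof}

We apply the construction of \cite{MiM17,CaM17} to the bounded generators $\cP_t-\id$ and then let $t\downarrow0$. Decompositions into eigenoperators, as in the next proof, go back to \cite{Ali76}. For infinite dimensions see also \cite{FaU07}.

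\begin{proposition}[Concave structure under the DBC]\label{pr:concave}
If the DBC holds, then $\cL$ has a concave gradient structure.
\end{proposition}
\begin{proof}
\emph{Step 1: Kraus operators.} Fix $t>0$ and write $\Phi=\cP_t=\sum_nW_n(\cdot)W_n^*$. For $\omega\in\R$ let $W_{n,\omega}$ retain the entries $(W_n)_{ij}$ with $\sigma_i/\sigma_j=\ee^\omega$. It is a bounded operator, being the weak time average of $\ee^{-\mathrm is\omega}\sigma^{\mathrm is}W_n\sigma^{-\mathrm is}$. We relabel this countable family as $(Q_\alpha)$, so that $\sigma^sQ_\alpha=\ee^{s\omega_\alpha}Q_\alpha\sigma^s$.

By \eqref{eq:Bohr} the new family produces the same numbers $\Phi_{ij,kl}$. For a finite matrix $A$, the DBC also gives
\[
\Phi(A\sigma)=\Phi^*(A)\sigma=\sum\nolimits_\alpha\ee^{-\omega_\alpha}Q_\alpha^*A\sigma Q_\alpha .
\]
Taking traces and using the density of finite matrices, we obtain on the whole trace class
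\[
\Phi x=\sum_\alpha Q_\alpha xQ_\alpha^*=\sum_\alpha\ee^{-\omega_\alpha}Q_\alpha^*xQ_\alpha,\qquad
\sum_\alpha Q_\alpha^*Q_\alpha=\sum_\alpha\ee^{-\omega_\alpha}Q_\alpha Q_\alpha^*=\one .
\]
Expanding the product then shows, for bounded Hermitian $\zeta$ and trace-class $x$, that
\begin{equation}\label{eq:div}
\frac12\sum_\alpha\Tr\Big([Q_\alpha,\zeta]^*\big(Q_\alpha x-\ee^{-\omega_\alpha}xQ_\alpha\big)\Big)=\Tr\big(\zeta(x-\Phi x)\big).
\end{equation}

\emph{Step 2: the forms at time $t$.} For $\rho\in\PP$ and bounded Hermitian $\zeta,\eta$ put
\[
k^t_\rho(\zeta,\eta)=\frac12\,\mathrm{Re}\sum_\alpha\Tr\big([Q_\alpha,\zeta]^*\,\mathcal D_\rho^\alpha[Q_\alpha,\eta]\big),\qquad
\mathcal D^\alpha_\rho A=\int_0^1\ee^{-s\omega_\alpha}\rho^sA\rho^{1-s}\dd s .
\]
The series converges, since $\Lambda(a,b)\le(a+b)/2$ gives $0\le k^t_\rho(\zeta,\zeta)\le2\|\zeta\|^2$.

The expression $\Tr(A^*\rho^sA\rho^{1-s})$ is homogeneous of degree one and increasing in $\rho$. By Lieb's theorem \cite{Lie73} it is concave on positive trace-class operators, for every bounded $A$ and $s\in[0,1]$. Hence $k^t_\rho$ is concave in $\rho$, and
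\begin{equation}\label{eq:kcomp}
m(\rho)\,k^t_\sigma\le k^t_\rho\le M(\rho)\,k^t_\sigma .
\end{equation}

With $x=\cC_\sigma\eta$ we have $\mathcal D^\alpha_\sigma[Q_\alpha,\eta]=Q_\alpha x-\ee^{-\omega_\alpha}xQ_\alpha$. Next, the eigenvectors of $\rho$ lie in $\dom\log\rho=\dom\log\sigma$, and on this domain $(\log\sigma)Q_\alpha=Q_\alpha(\log\sigma+\omega_\alpha)$. So in an eigenbasis of $\rho$, with eigenvalues $r_j$,
\[
[Q_\alpha,\xi_\rho]_{jk}=\big(\log r_k-\log(\ee^{-\omega_\alpha}r_j)\big)(Q_\alpha)_{jk}.
\]
As $\mathcal D_\rho^\alpha$ multiplies this entry by $\Lambda(\ee^{-\omega_\alpha}r_j,r_k)$, we get $\mathcal D^\alpha_\rho[Q_\alpha,\xi_\rho]=Q_\alpha\rho-\ee^{-\omega_\alpha}\rho Q_\alpha$. Thus \eqref{eq:div} yields
\begin{equation}\label{eq:kt}
k^t_\sigma(\zeta,\eta)=\ip\zeta{(\id-\cP_t)\cC_\sigma\eta}\quad\text{and}\quad
k^t_\rho(\zeta,\xi_\rho)=\ip\zeta{\rho-\cP_t\rho}.
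\end{equation}
By \eqref{eq:kcomp} and \eqref{eq:kt} the forms extend continuously to $X^*$, and they keep all these properties.

\emph{Step 3: the limit $t\downarrow0$.} The DBC implies \eqref{eq:BKM}. So by the spectral theorem $t^{-1}k^t_\sigma$ increases to the closed form $k_\sigma$ of $\K_\sigma$, whose domain we call $\mathcal V$. Fix a free ultrafilter on $\mathbb N$, and let $k_\rho$ be the limit of $n\,k_\rho^{1/n}$ on $\mathcal V$ along it.

Then $k_\rho$ is concave in $\rho$, and $mk_\sigma\le k_\rho\le Mk_\sigma$. In particular $k_\rho$ is closed and vanishes at $\one$, so it defines an Onsager operator $\K(\rho)$. For $\rho\in\DD$, relations \eqref{eq:kcomp} and \eqref{eq:kt} give
\[
m\,t^{-1}k^t_\sigma(\xi_\rho,\xi_\rho)\le t^{-1}\ip{\xi_\rho}{\rho-\cP_t\rho}\longrightarrow I(\rho),
\]
so $\xi_\rho\in\mathcal V$. Passing to the limit in \eqref{eq:kt} we find $k_\rho(\zeta,\xi_\rho)=-\ip\zeta{\cL\rho}$ for all $\zeta\in\mathcal V$. This means that $\xi_\rho\in\dom\K(\rho)$ and $\K(\rho)\xi_\rho=-\cL\rho$.
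\end{proof}

For the converse we add a qubit in a very asymmetric state. The same device relates the BKM and GNS spectral gaps in \cite{GaG26} and \cite{LWW26}.

\begin{theorem}[Concave gradient structures and the DBC]\label{th:concave}
Let $\HH$ be separable and let $(\cP_t)$ have the faithful equilibrium $\sigma$. The following are equivalent.
\begin{itemize}
\item[(a)] The DBC holds.
\item[(b)] For every $n\ge1$ and every faithful density matrix $\tau$ on $\mathbb C^n$, the semigroup $\cP_t\otimes\id$ has a concave gradient structure for the entropy relative to $\sigma\otimes\tau$.
\item[(c)] The same holds for $n=2$ and $\tau=\frac12\one$.
\end{itemize}
\end{theorem}
\begin{proof}
The DBC passes to $\cP_t\otimes\id$ and $\sigma\otimes\tau$. So Proposition \ref{pr:concave} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial.

Let $\K$ be as in (c). For $s>0$ consider the equilibrium $\sigma^{(s)}=\sigma\otimes\mathrm{diag}(1,s)/(1+s)$. Taking it as the reference state replaces all norms by equivalent ones and does not change $\DD$.

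The gradient structure gives $\K(\sigma^{(s)})\xi_{\sigma^{(s)}}=0$. By Lemma \ref{le:concave}, $\K(\rho)\xi_{\sigma^{(s)}}=0$ for all $\rho\in\DD$. Hence $\K$ is also a continuous gradient structure for the entropy relative to $\sigma^{(s)}$. By Theorem \ref{th:main}, $\cP_t\otimes\id$ is BKM symmetric with respect to $\sigma^{(s)}$.

For the indices $(i,1),(j,1),(k,2),(l,2)$, condition \eqref{eq:BKM} reads
\[
\Lambda(\sigma_j,s\sigma_l)\,\Phi_{ij,kl}=\Lambda(\sigma_i,s\sigma_k)\,\Phi_{lk,ji}.
\]
We divide by $\Lambda(1,s)$ and let $s\to\infty$. Since $\Lambda(a,sb)/\Lambda(1,s)\to b$, we obtain \eqref{eq:DBC}.
\end{proof}

\section{Examples}\label{se:Exa}

BKM-symmetric generators that violate the DBC are known from \cite{CaM20}. The following family is convenient here. On $\mathbb C^2$ let $\sigma=\mathrm{diag}(\sigma_1,\sigma_2)$ with $\sigma_1\ne\sigma_2$, and let
\[
A_1=\dyad{e_1}{e_2}+\dyad{e_2}{e_1},\qquad A_2=\dyad{e_1}{e_1}-\sigma_1\one,
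\]
\[
\cL_0x=\sigma\Tr x-x+\eps\big(\Tr(A_2x)\,\cC_\sigma A_1+\Tr(A_1x)\,\cC_\sigma A_2\big).
\]
The map $x\mapsto\sigma\Tr x$ has a positive definite Choi matrix, and $\Tr(\sigma A_i)=0$. So for small $\eps\ne0$ the map $\cL_0+\id$ is completely positive and trace preserving, and $\cL_0$ is an ergodic Lindblad operator with equilibrium $\sigma$. The operator $\cL_0\cC_\sigma$ is symmetric, so \eqref{eq:BKM} holds. However, $\cL_0(\dyad{e_1}{e_1})$ is not diagonal, so \eqref{eq:Bohr} and the DBC fail.

\subsection{Conserved quantities}

With $\tilde\sigma=\sigma\otimes\frac12\one$, the generator $\cL_0\otimes\id$ on $\mathbb C^2\otimes\mathbb C^2$ is BKM symmetric. It therefore has the gradient structures of Theorems \ref{th:main} and \ref{th:analytic}. Yet no continuous gradient structure annihilates all the conserved quantities $\one\otimes A$. Otherwise the proof of Theorem \ref{th:concave} would give the DBC for $\cL_0$. So this equation is an entropic gradient flow, but not for any continuous family of Riemannian metrics on the level sets of its conserved quantities.

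\subsection{Concavity lies strictly between the two conditions}

The next result shows that BKM symmetry does not suffice for concavity, even in the ergodic case. It also shows that the idle qubit in Theorem \ref{th:concave} cannot be omitted.

\begin{proposition}\label{pr:strict}
(a) For all sufficiently small $\eta>0$, the generator
\[
\cL_\eta x=(\cL_0\otimes\id)x+\eta(\tilde\sigma\Tr x-x)
\]
is ergodic and BKM symmetric, but has no concave gradient structure.

(b) If $\sigma$ is close to $\frac12\one$ and $\eps$ is small, then $\cL_0$ has a concave gradient structure.
\end{proposition}
\begin{proof}
(a) Both summands are BKM symmetric. On traceless matrices $\cL_\eta\le-\eta$ in $X$, which gives ergodicity.

Suppose that $\K_n$ are concave gradient structures for a sequence $\eta_n\downarrow0$. By Lemma \ref{le:concave} and Theorem \ref{th:main},
\[
0\le\K_n(\rho)\le M(\rho)\K_n(\tilde\sigma)=-M(\rho)\cL_{\eta_n}\cC_{\tilde\sigma}.
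\]
So the $\K_n$ are pointwise bounded. Their limit along a free ultrafilter is a concave gradient structure for $\cL_0\otimes\id$. This contradicts Theorem \ref{th:concave}.

(b) We use the Bloch vector $r\in\R^3$, $|r|<1$. Let $\theta(r)=|r|/\artanh|r|$, and let $h$ be the vector of Pauli coefficients of $\log\sigma$. Then
\[
\rD\cF=y/\theta\quad\text{with }y=r-\theta(r)h ,
\]
and the equation reads $\dot r=-v(r)$ with $v$ affine. All limits below refer to $(h,\eps)\to0$, where $v(r)$ becomes $r$. We seek $\K=\theta S$ with $S$ symmetric and $Sy=v$.

For $|r|\le\frac14$ we use $y$ as a coordinate. Let $V(y)=\int_0^1\rD_yv(sy)\dd s$, with symmetric part $V^{\rm s}$ and skew part $V^{\rm a}$. Then $Vy=v$, and $V^{\rm a}(0)=0$ by BKM symmetry. Define a matrix $N$ by
\[
Nz=\Big(\int_0^1\rD V^{\rm a}(sy)[z]\dd s\Big)y .
\]
Then $Ny=V^{\rm a}y$ and $N^\top y=0$. So $S_{\rm in}=V^{\rm s}+N+N^\top$ satisfies $S_{\rm in}y=v$.

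For $\frac18\le|r|\le1$ we treat $\theta\in[0,1]$ as an independent variable. With $u=v-y$ we take
\[
S_{\rm out}=\id+\frac{u\otimes y+y\otimes u}{|y|^2}-\frac{(u\cdot y)\,y\otimes y}{|y|^4},
\]
which also satisfies $S_{\rm out}y=v$. Gluing the two with a fixed cutoff in $r$ gives a matrix $S(r,\theta)$ that tends to $\id$ in $C^2(\{|r|\le1\}\times[0,1])$. Hence $\K(r)=\theta(r)S(r,\theta(r))$ is a gradient structure for small $(h,\eps)$. Uniformly in $r$,
\[
\rD^2\K[z,z]=\rD^2\theta[z,z]\,\id+o(1)\big(|z|^2+(\rD\theta[z])^2+|\rD^2\theta[z,z]|\big).
\]

It remains to show that $-\rD^2\theta[z,z]\ge c\big(|z|^2+(\rD\theta[z])^2\big)$. As a function of $s=|r|$, and with $\alpha=\artanh s$,
\[
\theta'=\frac1\alpha-\frac s{(1-s^2)\alpha^2},\qquad-\theta''=\frac{2(\alpha-s)}{(1-s^2)^2\alpha^3}>0 .
\]
We have $-\theta''\to\frac23$ as $s\to0$, and $(1+\theta'^2)/|\theta''|\to0$ as $s\to1$. Hence $-\theta''\ge c(1+\theta'^2)$, and with $\theta'(0)=0$ also $-\theta'/s\ge c$. Since $\theta''$ and $\theta'/s$ are the radial and tangential eigenvalues of $\rD^2\theta$, the claim follows.
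\end{proof}

We have no intrinsic description of the generators that admit a concave gradient structure without the idle qubit.

\begin{thebibliography}{LWW26}\footnotesize

\bibitem[Ali76]{Ali76} R.~Alicki. On the detailed balance condition for non-Hamiltonian systems. \emph{Rep. Math. Phys.} 10, 1976.

\bibitem[BaN12]{BaN12} B.~Baumgartner and H.~Narnhofer. The structures of state space concerning quantum dynamical semigroups. \emph{Rev. Math. Phys.} 24, 2012.

\bibitem[BrM24]{BrM24} M.~Brooks and J.~Maas. Characterisation of gradient flows for a given functional. \emph{Calc. Var. Partial Differential Equations} 63, 153, 2024.

\bibitem[CaM17]{CaM17} E.~A. Carlen and J.~Maas. Gradient flow and entropy inequalities for quantum Markov semigroups with detailed balance. \emph{J. Funct. Anal.} 273, 2017.

\bibitem[CaM20]{CaM20} E.~A. Carlen and J.~Maas. Non-commutative calculus, optimal transport and functional inequalities in dissipative quantum systems. \emph{J. Stat. Phys.} 178, 2020.

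\bibitem[FaU07]{FaU07} F.~Fagnola and V.~Umanit\`a. Generators of detailed balance quantum Markov semigroups. arXiv:0707.2147, 2007.

\bibitem[Fre23]{Fre23} P.~E. Frenkel. Integral formula for quantum relative entropy implies data processing inequality. \emph{Quantum} 7, 1102, 2023.

\bibitem[Fri78]{Fri78} A.~Frigerio. Stationary states of quantum dynamical semigroups. \emph{Comm. Math. Phys.} 63, 1978.

\bibitem[GaG26]{GaG26} L.~Gao and J.~Guo. Relative entropy decay via BKM coercivity for quantum Markov semigroups. arXiv:2609.15902, 2026.

\bibitem[GaR22]{GaR22} L.~Gao and C.~Rouz\'e. Complete entropic inequalities for quantum Markov chains. \emph{Arch. Ration. Mech. Anal.} 245, 2022.

\bibitem[Jen24]{Jen24} A.~Jen\v cov\'a. Recoverability of quantum channels via hypothesis testing. \emph{Lett. Math. Phys.} 114, 2024. arXiv:2303.11707.

\bibitem[Lie73]{Lie73} E.~H. Lieb. Convex trace functions and the Wigner--Yanase--Dyson conjecture. \emph{Adv. Math.} 11, 1973.

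\bibitem[LWW26]{LWW26} Z.~Liu, J.~Wan, and J.~Wu. Some entropic inequalities for primitive KMS symmetric quantum Markov semigroups. arXiv:2609.13726, 2026.

\bibitem[MiM17]{MiM17} M.~Mittnenzweig and A.~Mielke. An entropic gradient structure for Lindblad equations and couplings of quantum systems to macroscopic models. \emph{J. Stat. Phys.} 167, 2017. arXiv:1609.05765.

\bibitem[Spo78]{Spo78} H.~Spohn. Entropy production for quantum dynamical semigroups. \emph{J. Math. Phys.} 19, 1978.

\bibitem[Wir18]{Wir18} M.~Wirth. A noncommutative transport metric and symmetric quantum Markov semigroups as gradient flows of the entropy. arXiv:1808.05419, 2018.

\end{thebibliography}
\end{document}
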